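\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[First integrals of the ball rolling over a sphere]{FIRST INTEGRALS, MONODROMY, AND INTEGRABILITY OF A BALL ROLLING OVER A SPHERE OF HALF ITS RADIUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an $n$-dimensional balanced ball rolling without slipping and twisting over a fixed sphere of half its radius. Gaji\'c and Jovanovi\'c integrated the reduced problem for an $n$-parameter family of inertia operators. We show that an additional first integral, quartic in the velocities, exists for every inertia operator. We extend complete integrability to a larger family of operators, and we prove a converse. This settles the problem for physical rigid bodies: a complete set of analytic first integrals exists if and only if the mass tensor has at most three distinct eigenvalues. Among diagonal operators with distinct principal moments, only those of Gaji\'c and Jovanovi\'c are integrable.
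\end{abstract}

\maketitle

\section{Introduction}

Let a balanced ball of radius $\rho$ and mass $m$ roll in $\R^n$, $n\ge3$, without slipping and twisting over a fixed sphere of radius $\sigma$. This is an $SO(n)$--Chaplygin system. If $\gamma$ is the unit normal at the contact point in the frame of the ball, the reduced equation on $TS^{n-1}$ is (see \cite{Jo1,GJ1})
\begin{equation}\label{red}
\Big(\epsilon\frac{d}{dt}\big(\mathbf I(\gamma\wedge\dot\gamma)\gamma\big)+(1-\epsilon)\mathbf I(\gamma\wedge\dot\gamma)\dot\gamma,\,\xi\Big)=0,\qquad \xi\in T_\gamma S^{n-1}.
\end{equation}
Here $\epsilon=\sigma/(\sigma\pm\rho)$ and $\mathbf I=\mathbb I+m\rho^2\,\mathrm{Id}$, where $\mathbb I$ is the inertia operator of the ball. We assume only that $\mathbf I$ is a symmetric positive definite operator on $so(n)$. The whole paper concerns the case $\epsilon=-1$, in which the ball is a shell of radius $\rho=2\sigma$ enclosing the fixed sphere.

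For $n=3$, Borisov and Mamaev \cite{BM} proved that this case is integrable. In any dimension, Gaji\'c and Jovanovi\'c \cite[Theorem 5.2]{GJ1} proved complete integrability for the operators
\begin{equation}\label{GJ}
\mathbf I(E_i\wedge E_j)=a_ia_j\,E_i\wedge E_j,
\end{equation}
by mapping the trajectories to those of the Neumann system. For $n\ge4$ these operators are, in general, not \emph{physical}, that is, not given by
\begin{equation}\label{phys}
\mathbb I\omega=J\omega+\omega J
\end{equation}
with a symmetric positive definite mass tensor $J$. For physical bodies, integrability is known, for all $\epsilon$, when $J$ has two distinct eigenvalues \cite{Jo2,GJ2}. The corresponding result for the Veselova top, $\epsilon=1$, is in \cite{FGM}. We know of no earlier result for $\epsilon=-1$, $n\ge4$, and a mass tensor with three or more distinct eigenvalues.

In Section 2 we find a quartic first integral $F$ for an \emph{arbitrary} inertia operator (Theorem \ref{quartic}), and we introduce block operators and their Noether integrals. In Section 3 we prove complete integrability for block operators whose moments between different blocks have the form $a_pa_q$, the moment inside each block being arbitrary (Theorem \ref{integrable}). This class contains \eqref{GJ} and all operators with three blocks.

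Sections 4 and 5 contain the converse. We study the monodromy of the variational equations along an invariant two-sphere, in the spirit of Ziglin \cite{Zi} and of Morales-Ruiz and Ramis \cite{MR}. The use of such methods for the rubber ball was proposed by Koiller and Ehlers \cite{KE}. Our argument applies to real-analytic integrals, and assumes no meromorphic extension. Under the inequalities \eqref{distinct}, which hold for all physical bodies, a block operator outside the class of Theorem \ref{integrable} has no analytic integrals besides functions of the energy, $F$, and the Noether integrals (Theorem \ref{converse}).

It follows that \emph{a physical ball is completely integrable if and only if its mass tensor has at most three distinct eigenvalues} (Theorem \ref{physical}). Further, for $n\ge4$ and almost every inertia operator, the energy and $F$ are the only independent analytic integrals (Theorem \ref{generic}). The operators that remain unclassified are described in Remark \ref{open}.

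\section{First integrals of the reduced system}

\subsection{The quartic integral}
We write $(\cdot,\cdot)$ for the Euclidean product, $a\wedge b=ab^T-ba^T$, and $\langle X,Y\rangle=-\frac12\tr XY$. Thus $\langle X,a\wedge b\rangle=(Xb,a)$ for $X\in so(n)$. Put $\omega=\gamma\wedge\dot\gamma$ and $M=\mathbf I\omega$. For $\epsilon=-1$, equation \eqref{red} reads
\begin{equation}\label{main}
M\dot\gamma-\dot M\gamma=h\gamma,\qquad h=\langle M,\omega\rangle,
\end{equation}
where the multiplier $h$ is found by taking the product with $\gamma$. The product with $\dot\gamma$ gives $\langle\dot M,\omega\rangle=0$, so $h$, which is twice the energy, is conserved. Equation \eqref{main} expresses $\ddot\gamma$ as a quadratic form in $\dot\gamma$ with analytic coefficients.

\begin{thm}\label{quartic}
For every inertia operator, the system \eqref{main} has the first integral
\[
F=\langle\mathbf I(\gamma\wedge\ddot\gamma),\gamma\wedge\ddot\gamma\rangle-h\,(\dot\gamma,\dot\gamma),
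\]
which is a homogeneous quartic polynomial in the velocities. It is independent of $h$, unless $h$ is a constant multiple of $(\dot\gamma,\dot\gamma)$.
\end{thm}

\begin{proof}
When \eqref{main} is differentiated, the terms $\dot M\dot\gamma$ cancel, and we get $M\ddot\gamma-\ddot M\gamma=h\dot\gamma$. Since $\dot\omega=\gamma\wedge\ddot\gamma$, the product with $\ddot\gamma$ gives $\langle\mathbf I\ddot\omega,\dot\omega\rangle=h(\dot\gamma,\ddot\gamma)$. This is $\dot F=0$.

If $F$ and $h$ are dependent, then $F/h^2$ is constant by homogeneity. Consider a two-plane on which $\langle\mathbf I\omega,\omega\rangle$ attains its maximum or minimum among unit decomposable bivectors. Then $M$ preserves the plane, so the unit speed great circle in it solves \eqref{main}. On this solution $F/h^2=-1/h$. Hence the maximum and the minimum coincide.
\end{proof}

\subsection{Block operators}
Split $\R^n=\R^{n_1}\oplus\dots\oplus\R^{n_r}$ into coordinate subspaces, called blocks. The components of a vector in the blocks are written in bold, e.g., $\gamma=(\bg_1,\dots,\bg_r)$. A \emph{block operator} is given by
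\[
\mathbf I(E_i\wedge E_j)=I_{pq}\,E_i\wedge E_j,\qquad E_i\in\R^{n_p},\quad E_j\in\R^{n_q},\quad I_{pq}=I_{qp}>0.
\]
If $n_p=1$, the number $I_{pp}$ may be chosen at will. The system is then invariant under $G=O(n_1)\times\dots\times O(n_r)$. Every diagonal operator is a block operator with all $n_p=1$. The operator \eqref{phys} gives a block operator for the eigenspaces of $J$, with $I_{pq}=J_p+J_q+m\rho^2$.

\begin{lem}\label{scaling}
Let $\nu(\gamma)>0$, $y=\nu\gamma$, $ds=\nu\,dt$, and let a prime denote $d/ds$. For a block operator, the solutions of \eqref{main} satisfy
\begin{equation}\label{block}
U_p\by_p''-\tfrac12U_p'\by_p'=\big(\tfrac12U_p''-2W_p+h\big)\by_p,\qquad
\langle\mathbf I(y\wedge y'),y\wedge y'\rangle=h\,(y,y),
\end{equation}
where $U_p=\sum_qI_{pq}|\by_q|^2$ and $W_p=\sum_qI_{pq}|\by_q'|^2$.
\end{lem}

\begin{proof}
We have $y\wedge y'=\nu\omega$, which gives the second relation. With $\tilde M=\nu M$ we get $\tilde My'-\tilde M'y=\nu(M\dot\gamma-\dot M\gamma)=hy$. The $p$-th components of $\tilde My'$ and $\tilde M'y$ are $W_p\by_p-\frac12U_p'\by_p'$ and $(\frac12U_p''-W_p)\by_p-U_p\by_p''$, respectively.
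\end{proof}

Taking the wedge product of \eqref{block} with $\by_p$, we obtain the Noether integrals
\[
\Phi_p=U_p^{-1/2}\,\by_p\wedge\by_p'\in so(n_p),
\]
which do not depend on $\nu$ (compare \cite{GJ1,Jo2}). Let $l$ be the number of blocks with $n_p\ge2$. Since $\Phi_p$ is an arbitrary decomposable bivector, the Noether integrals provide
\[
N_0=\sum_{n_p\ge2}(2n_p-3)
\]
independent functions. We call the system \emph{completely integrable} if it has $N_0+r-1$ independent analytic first integrals on $TS^{n-1}$. Their common levels then have dimension $r-1+l$. This equals $n-1$ when all $n_p\le2$, and it is the dimension of the invariant tori in the symmetric cases of \cite{GJ1}.

\section{Integrability and the Rosochatius system}

Suppose that there are positive numbers $a_p$ such that
\begin{equation}\label{product}
I_{pq}=a_pa_q\qquad\text{for all } p\ne q.
\end{equation}
For $r\le3$ this is no restriction. Write $I_{pp}=a_p^2(1+\delta_p)$, with $\delta_p=0$ if $n_p=1$. Two blocks with $a_p=a_q$ and $\delta_p=\delta_q=0$ can be merged, and we assume that this has been done. If a single block remains, the trajectories are great circles, so let $r\ge2$. The operators \eqref{GJ} are those with all $\delta_p=0$.

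\begin{thm}\label{integrable}
For a block operator satisfying \eqref{product}, with arbitrary moments $I_{pp}$, the system \eqref{main} is completely integrable by means of integrals polynomial in the velocities. The components of their generic levels are tori $\mathbb T^{r-1}\times\mathbb T^l$. After a time reparametrisation the motion on $\mathbb T^{r-1}$ is linear, and the remaining $l$ angles are given by quadratures.
\end{thm}

\begin{proof}
We use the substitution of \cite{GJ1}: take $\nu=(\sum a_p|\bg_p|^2)^{-1/2}$ and $\bx_p=\sqrt{a_p}\,\by_p$, so that $(x,x)=1$. Put $b_p=1/a_p$. Let $\xi_p=|\bx_p|$ if $n_p\ge2$, and $\xi_p=\bx_p$ if $n_p=1$. With $u_p=1+\delta_p\xi_p^2$, equation \eqref{block} becomes
\begin{equation}\label{xeq}
u_p\bx_p''-\tfrac12u_p'\bx_p'=\big(\tfrac12u_p''-2|x'|^2-2\delta_p|\bx_p'|^2+hb_p\big)\bx_p .
\end{equation}
The quantity $\mu_p=|\bx_p\wedge\bx_p'|^2/u_p=a_p^3|\Phi_p|^2$ is conserved, and $|\bx_p'|^2=\xi_p'^2+\mu_pu_p/\xi_p^2$. The radial component of \eqref{xeq} is
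\[
u_p\Big(\xi_p''-\frac{\mu_pu_p}{\xi_p^3}\Big)-\delta_p\xi_p\xi_p'^2=\Big(\delta_p\xi_p\xi_p''-\delta_p\xi_p'^2-2|x'|^2-\frac{2\delta_p\mu_pu_p}{\xi_p^2}+hb_p\Big)\xi_p .
\]
Since $u_p(u_p-2\delta_p\xi_p^2)=1-\delta_p^2\xi_p^4$, it simplifies to
\begin{equation}\label{ros}
\xi_p''=(\beta_p-2|x'|^2)\,\xi_p+\frac{\mu_p}{\xi_p^3},\qquad \beta_p=hb_p-\mu_p\delta_p^2 .
\end{equation}
This is the Rosochatius system on the sphere $\sum\xi_p^2=1$, with the potential $\frac12\sum(\mu_p/\xi_p^2-\beta_p\xi_p^2)$ and the Lagrange multiplier $-2|x'|^2$. Its parameters depend on the integrals $h$ and $\mu_p$, and the $\beta_p$ are generically distinct. Put
\[
X_p=\xi_p^2,\qquad Y_p=\xi_p\xi_p',\qquad Z_p=\xi_p'^2+\mu_p/\xi_p^2=|\bx_p'|^2-\mu_p\delta_p .
\]
These functions are analytic on $TS^{n-1}$. The second relation in \eqref{block} reads $|x'|^2+\sum\delta_p\mu_pu_p=h\sum b_p\xi_p^2$, that is,
\begin{equation}\label{energy}
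\sum(\beta_pX_p-Z_p)=2\sum\mu_p\delta_p .
\end{equation}

We now use the classical generating function (see \cite{Mo,Mu}):
\begin{gather*}
\mathcal R(z)=\mathsf Y^2-\mathsf X\mathsf Z=\sum_{j\ge0}K_jz^{-j-1},\\
\mathsf X=\sum\frac{X_p}{z-\beta_p},\qquad \mathsf Y=\sum\frac{Y_p}{z-\beta_p},\qquad \mathsf Z=\sum\frac{Z_p}{z-\beta_p}-1 .
\end{gather*}
From \eqref{ros} we get $\mathsf X'=2\mathsf Y$, $\mathsf Y'=\mathsf Z+(z-2|x'|^2)\mathsf X$ and $\mathsf Z'=2(z-2|x'|^2)\mathsf Y$. So $\mathcal R$ is conserved, and $K_j$ is an analytic integral of \eqref{main} of degree $2j$ in the velocities. We have $K_0=1$, and $K_1$ is the left-hand side of \eqref{energy}.

The coefficient of $(z-\beta_p)^{-2}$ in $\mathcal R$ is $-\mu_p$. Therefore $\mathcal R$ is determined by $h,\mu,K_2,\dots,K_{r-1}$. At a generic point $\mathsf X$ has $r-1$ simple zeros $\lambda_j$. The numbers $\mathsf Y(\lambda_j)$ are linear coordinates on the space of velocities $\xi'$, and $\mathsf Y(\lambda_j)^2=\mathcal R(\lambda_j)$. Thus, for fixed $\xi$ and $\mu$, the values of $h,K_2,\dots,K_{r-1}$ determine $\xi'$ up to finitely many choices. Together with the $\Phi_p$, they give $N_0+r-1$ independent integrals.

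Fix generic values of these integrals. By \eqref{energy}, the point $(\xi,\xi')$ lies on a compact regular level of the commuting integrals $K_1,\dots,K_{r-1}$ of the Rosochatius system \cite{Mo}. Its components are Liouville tori $\mathbb T^{r-1}$. For $n_p\ge2$, the vector $\bx_p$ lies in the fixed plane of $\Phi_p$, and its polar angle satisfies $\varphi_p'=\sqrt{\mu_pu_p}/\xi_p^2$.
\end{proof}

\section{Variational equations along an invariant two-sphere}

\subsection{Polynomial integrals}
Consider a real or complex analytic system whose accelerations are quadratic forms in the velocities, that is, the geodesic equation of an affine connection. Its local first integrals that are homogeneous polynomials of degree $d$ in the velocities are the Killing tensors of rank $d$. We use the following standard fact (see \cite{GL}).

\begin{lem}\label{killing}
Killing tensors of rank $d$ correspond bijectively to the parallel sections of an analytic linear connection on a bundle of finite rank, constructed from the given connection and its derivatives. In particular, their germs at a point form a finite-dimensional space, and each germ continues analytically along every path.
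\end{lem}

\subsection{The variational system}
In this section $\mathbf I$ is a block operator with $r\ge4$ and
\begin{equation}\label{distinct}
I_{pq}\ne I_{pq'}\qquad\text{whenever } p,q,q' \text{ are distinct}.
\end{equation}
Choose three blocks, numbered $1,2,3$, and number the basis so that $E_i$ lies in the $i$-th block for $i\le3$. The unit sphere $S^2$ in the span of $E_1,E_2,E_3$ is invariant, since it is the fixed set of a symmetry. Write $I_{ij}=a_ia_j$ for $1\le i<j\le3$, and put $b_i=1/a_i$, $B=\diag(b_1,b_2,b_3)$. By \eqref{distinct} we may assume $0<b_1<b_2<b_3$.

Apply Lemma \ref{scaling} with $\nu=(\sum_{i\le3}a_i\gamma_i^2)^{-1/2}$. Put $x_i=\sqrt{a_i}\,y_i$ for $i\le3$, and $\psi_j=y_j$ for $j>3$. The linearization along $S^2$ consists of the Neumann system
\begin{equation}\label{neu}
x''=\big(hB-2(x',x')\big)x,\qquad (x,x)=1,\qquad (x',x')=h(Bx,x),
\end{equation}
and, for each normal coordinate $\psi=\psi_j$ in the block $p$, the equation
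\begin{equation}\label{nve}
U_p\psi''-\tfrac12U_p'\psi'=\Lambda_p\psi,\qquad \Lambda_p=\tfrac12U_p''-2W_p+h .
\end{equation}
Here
\[
U_p=(C_px,x),\qquad W_p=(C_px',x'),\qquad C_p=\diag\Big(\frac{I_{1p}}{a_1},\frac{I_{2p}}{a_2},\frac{I_{3p}}{a_3}\Big).
\]
The Wronskian of \eqref{nve} is proportional to $\sqrt{U_p}$. For $p>3$, the matrix $C_p$ is scalar exactly when the four blocks $1,2,3,p$ satisfy \eqref{product}. The rest of the section proves the following statement.

\begin{prop}\label{key}
Let $k>3$ be a block for which $C_k$ is not scalar. Let $P$ be a first integral of \eqref{neu}, \eqref{nve}, polynomial in $x',\psi_j,\psi_j'$, with coefficients analytic near a point of $S^2$. Then $P$ is invariant under the simultaneous action of $SL_2$ on the pairs $(\psi_j,\psi_j')$ of the block $k$.
\end{prop}

We pass to the complex domain. Let $S\subset\C^3$ be the quadric $(x,x)=1$, and let $S^\circ$ be the complement in $S$ of the zeros of $(Bx,x)$ and of all $U_p$. Put $h=(x',x')/(Bx,x)$. Then Lemma \ref{killing} applies to \eqref{neu}, \eqref{nve} on $S^\circ\times\C^{n-3}$.

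We may assume that $P$ is homogeneous in the velocities, and also in the normal variables $(\psi_j,\psi_j')$. The germs of all integrals with these two degrees form a local system $\mathbb V$ of finite rank on $S^\circ$.

Let $\mathcal X\subset TS$ be the threefold $(x',x')=(Bx,x)$, on which $h=1$. Its part $\mathcal X^\circ$ over $S^\circ$ is connected. By \emph{sign changes} we mean the symmetries $(x_i,x_i')\mapsto-(x_i,x_i')$, $i=1,2,3$, acting trivially on the $\psi_j$.

\subsection{The Neumann system on the Jacobian}
We recall the classical description \cite[Ch.\ IIIa]{Mu}. On $\mathcal X$ we have
\[
\mathcal R(z)=\frac{z^2-Tz+c}{\prod(z-b_i)},\qquad T=b_1+b_2+b_3,
\]
where $c$ is a first integral. Suppose that $R(z)=(z^2-Tz+c)\prod(z-b_i)$ has simple roots. Let $\Gamma$ be the curve $v^2=R(z)$, let $\mathcal J$ be its Jacobian, and let $\Theta=\Gamma-\infty\subset\mathcal J$. The quotient of the level surface of $c$ by the sign changes is $\mathcal J\setminus\Theta$. At the point $(\lambda_1,v_1)+(\lambda_2,v_2)-2\infty$,
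\begin{equation}\label{sep}
x_i^2=\frac{\Pi_{b_i}}{\prod_{j\ne i}(b_i-b_j)},\qquad
\lambda_1'=\frac{2v_1}{\lambda_1-\lambda_2},\qquad \lambda_2'=\frac{2v_2}{\lambda_2-\lambda_1},
\end{equation}
where $\Pi_e=(\lambda_1-e)(\lambda_2-e)$. Let $u=(w,s)$ be the linear coordinates given by the Abel integrals of $dz/2v$ and $z\,dz/2v$. The flow is generated by $\partial=\partial/\partial s$, and the reversal of the velocity is $u\mapsto-u$. The field $\partial$ is transversal to $\Theta$ except at $u=0$, where the order of contact is three.

Take $c=c_1c_2$, with $b_1<c_1<b_2$ and $c_2=T-c_1>b_3$. Let $\Omega_1,\Omega_2,\Omega_3$ be the integrals of $dz/\sqrt R$ over $(b_1,c_1)$, $(b_2,b_3)$, $(c_2,\infty)$. Cauchy's theorem gives $\Omega_2=\Omega_1+\Omega_3$. As $c_1\to b_2$, we have $\Omega_1\to\infty$, while $\Omega_3$ stays bounded. So the analytic function $\Omega_1/\Omega_2$ is not constant. We call $c$ \emph{generic} if it lies in this interval, $\Omega_1/\Omega_2$ is irrational, and $c$ avoids a few further countable sets that occur below.

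\begin{lem}\label{dense}
{\rm(i)} For generic $c$, the field $\partial$ is not tangent to an elliptic curve in $\mathcal J$. Hence no curve in $\mathcal J$ is invariant under the flow.

{\rm(ii)} The integrals of \eqref{neu} on the real sphere that are homogeneous polynomials of degree $d$ in the velocities form a space of dimension at most $d+1$.
\end{lem}

\begin{proof}
(i) Otherwise $dw$ would descend to the quotient elliptic curve, and its periods would form a lattice. But $\Omega_1$ and $\Omega_2$ are incommensurable real periods.

(ii) For generic $c$ the real tori carry dense trajectories, since $\Omega_1/\Omega_2$ is the rotation number. By analyticity, every integral is functionally dependent on $h$ and $K_2$. These two functions are independent on a generic fibre $T_xS^2$, by the proof of Theorem \ref{integrable}. So an integral is determined by its restriction to this fibre, which is a binary form of degree $d$.
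\end{proof}

Let $\tau$ be the time measured from a generic point $(z,v)-\infty$ of $\Theta$. By \eqref{sep},
\begin{equation}\label{laurent}
\lambda_1=z-\tfrac23v\tau^3+O(\tau^5),\qquad \lambda_2=\tau^{-2}+\mathrm{const}+O(\tau^2).
\end{equation}
In particular, $x$ has a simple pole. For a function with at most a double pole on $\Theta$, we write $X=\tau^{-2}\sum_{j\ge0}X_{[j]}\tau^j$. A quadratic form $U=(Cx,x)$ with $C$ diagonal can be written as $U=u_0+u_1(\lambda_1+\lambda_2)+u_2\lambda_1\lambda_2$. Here $(u_1,u_2)\ne0$ if $C$ is not scalar, and
\begin{equation}\label{Ucoef}
U_{[0]}=u_1+u_2z,\qquad U_{[1]}=0,\qquad U_{[3]}=-\tfrac23u_2v .
\end{equation}

\begin{lem}\label{local}
{\rm(i)} At a generic point of $\Theta$, all solutions of \eqref{nve} are meromorphic in $\tau$. If $C_p$ is not scalar and $U=U_p$, the product $X$ of any two solutions has at most a double pole, and
\begin{equation}\label{cond}
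X_{[1]}=0,\qquad X_{[3]}U_{[0]}=X_{[0]}U_{[3]} .
\end{equation}

{\rm(ii)} At a simple zero $\tau=0$ of $U_p$ along a trajectory, \eqref{nve} has a basis $\psi_+=1+O(\tau)$, $\psi_-=\tau^{3/2}(1+O(\tau))$, with holomorphic remainders.
\end{lem}

\begin{proof}
(i) If $C_p$ is scalar, then $(Bx,x)=T-\lambda_1-\lambda_2$ gives $\psi''=(2\tau^{-2}+\mathrm{const}+O(\tau^2))\psi$. The exponents are $-1$ and $2$, and the Frobenius recursion produces no logarithm.

If $C_p$ is not scalar, put $\psi=\sqrt U\chi$. Then
\[
\chi''+\frac{U'}{2U}\chi'=\frac1U\Big(1-\frac{2(UW_p-U'^2/4)}{U}\Big)\chi .
\]
The expression $UW_p-U'^2/4$ is a quadratic form in $x\wedge x'$. Since $(x\wedge x')'=x\wedge Bx=O(\tau^{-2})$, we have $x\wedge x'=O(\tau^{-1})$. So the equation has the form $\chi''+(-\tau^{-1}+O(\tau))\chi'=O(\tau^2)\chi$. The recursion shows that all its solutions are holomorphic, with $\chi=\chi_0+\chi_2\tau^2+O(\tau^4)$. Thus $X/U$ has no terms in $\tau$ and $\tau^3$, which is \eqref{cond}.

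(ii) The point is regular singular, with exponents $0$ and $3/2$.
\end{proof}

\subsection{Monodromy at infinity}
A \emph{meridian} is the boundary of a small disc transversal to the conic at infinity of $S$, centred at a generic point of this conic. Since the conic is irreducible, all meridians are freely homotopic in $S^\circ$, up to orientation.

\begin{lem}\label{meridian}
The monodromy of $\mathbb V$ along a meridian is trivial.
\end{lem}

\begin{proof}
Take a trajectory through a generic point of $\Theta$. A small circle $|\tau|=\mathrm{const}$ projects to a meridian. By Lemma \ref{local}, every solution of \eqref{neu}, \eqref{nve} over this trajectory returns to its initial value along the circle. The same holds for all nearby initial conditions. A first integral is constant along solutions. So its continuation along the meridian agrees with it on an open set, and hence identically.
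\end{proof}

\begin{lem}\label{loops}
There is a nonempty open set $\mathcal O\subset\mathcal X^\circ$ such that the trajectory of each $\zeta\in\mathcal O$ contains a closed loop, based at $\zeta$, whose projection is homotopic to a meridian. The monodromy matrices $\mathsf M_p(\zeta)$ of \eqref{nve} along this loop belong to $SL_2$, and:

{\rm(i)} $\mathsf M_k(\zeta)$ has infinite order outside a countable union of proper analytic subsets of $\mathcal O$;

{\rm(ii)} if $p\ne k$ and $C_p$ is proportional to $C_k$, then $(\tr\mathsf M_p)^2\ne(\tr\mathsf M_k)^2$.
\end{lem}

\begin{proof}
A generic straight line $x=x_0+se$ on the quadric $S$ solves \eqref{neu} with $h=0$, and a large circle in the $s$-plane is a meridian. Solutions with nearby initial data are holomorphic in the disc bounded by this circle, so they also give closed loops. Those with $h\ne0$ are rescaled to $h=1$, and their initial points form $\mathcal O$. On the line each $U_p$ is a polynomial in $s$ of degree two or zero. So $\sqrt{U_p}$ is single-valued on the loops, and $\det\mathsf M_p=1$.

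Put $U=U_k$. On the line, $U$ has degree two and $\Lambda_k=-U''/2$. So \eqref{nve} has the solutions
\[
\chi_1=U',\qquad \chi_2=U'\int\frac{\sqrt U}{U'^2}\,ds .
\]
The integrand has a nonzero residue at infinity. Hence the monodromy is unipotent and nontrivial: $\chi_2\mapsto\chi_2+\alpha\chi_1$ with $\alpha\ne0$. Near the line, $\tr\mathsf M_k$ is either a nonconstant holomorphic function, or it equals $2$ while $\mathsf M_k\ne\mathrm{Id}$. Both alternatives give (i).

Now let $C_p=\kappa C_k$. By \eqref{distinct}, $I_{ip}\ne I_{ik}$ for $i\in\{1,2,3\}\setminus\{p\}$, so $\kappa\ne1$. Replace the last term $h$ of $\Lambda_k$ by a free parameter $g$. The equations of the blocks $k$ and $p$ correspond to $g=h$ and $g=h/\kappa$. By variation of constants, on the line and at $g=0$, the derivative of the trace of the monodromy with respect to $g$ is
\[
\alpha\oint\chi_1^2\,U^{-3/2}\,ds\ne0 .
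\]
So for initial data close to the line, with $h\ne0$, the two traces are different and both are close to $2$. Shrinking $\mathcal O$, we get (ii).
\end{proof}

\subsection{Irreducibility}
Let $\mathcal K$ be the field of meromorphic functions on $\mathcal X^\circ$ that are invariant under the sign changes. Equation \eqref{nve} transports the plane of the vectors $(\psi,\psi')$ along the trajectories. By conjugation it transports traceless $2\times2$ matrices. This makes $\mathfrak s_p=sl_2(\mathcal K)$ a differential module over $\mathcal K$, of dimension three.

\begin{lem}\label{irreducible}
The module $\mathfrak s_k$ is irreducible.
\end{lem}

\begin{proof}
We omit the index $k$. The trace form is invariant, so it suffices to exclude a submodule of dimension one. Suppose that one exists. The eigenlines of its generator, which may coincide, have slopes $\eta_1,\eta_2$ with $\eta_1+\eta_2,\ \eta_1\eta_2\in\mathcal K$. Along each trajectory the slopes are logarithmic derivatives of solutions of \eqref{nve}.

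\emph{Step 1: the zeros of $U$.} The hypersurface $\{U=0\}\subset\mathcal X$ is irreducible modulo the sign changes. Indeed, it is fibred over a curve in $S$ which is a line in the variables $x_i^2$. The generic fibre is an irreducible conic, unless $C$ is proportional to $B$. In that case the curve is irreducible, the fibre is the pair of lines $x\times x'=\pm\sqrt{-1}\,x'$, and one sign change interchanges the two families of lines.

The function $U'=2(Cx,x')$ does not vanish identically on this hypersurface, because the tangent vector $Cx$ is generically not isotropic. At a simple zero of $U$, the pair of eigenlines is invariant under the local monodromy $\psi_\pm\mapsto\pm\psi_\pm$. So it has one of the four types
\[
\{\psi_+,\psi_-\},\qquad \{\psi_++a\psi_-,\ \psi_+-a\psi_-\},\qquad \{\psi_+,\psi_+\},\qquad\{\psi_-,\psi_-\}.
\]
By irreducibility, the type is the same at all generic points of the hypersurface.

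\emph{Step 2: a function on the Jacobian.} Fix a generic $c$. Then $U'$ does not vanish on any component of the curve $\mathcal U=\{U=0\}\subset\mathcal J\setminus\Theta$, and all components have the type just found.

The functions $\eta_1+\eta_2$ and $\eta_1\eta_2$ are meromorphic on $\mathcal J$ outside finitely many curves. By Lemma \ref{dense}, the flow is transversal to each of these curves at its generic points. Near such a point take a basis of solutions, as in Lemma \ref{local} if the point is singular. In this basis the pair of eigenlines depends only on $w$. Hence the two functions extend meromorphically across the curves, and then across the remaining finite set.

We claim that there is a function $X\not\equiv0$ which is a product of two solutions along each trajectory, and whose square is meromorphic on $\mathcal J$. If $\eta_1\ne\eta_2$, we take $X^2=U/(\eta_1-\eta_2)^2$, by the Wronskian relation.

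If $\eta_1=\eta_2=\eta$, then $\eta$ has simple poles along curves, with constant residues in $\frac12\mathbb Z$ with respect to the time. Let $\vartheta$ be a meromorphic theta function on $\C^2$ whose divisor is twice the residue divisor. By the Appell--Humbert theorem we may normalize it so that, for each period $\varpi$,
\[
\vartheta(u+\varpi)=\mathrm{const}_\varpi\, e^{\pi H(u,\varpi)}\vartheta(u).
\]
Here $H$ is a Hermitian form, linear in the first argument, whose imaginary part is integral on the periods.

The function $E=2\eta-\partial\log\vartheta$ is entire and has the constant increments $-\pi H(\partial,\varpi)$. So $E$ is affine, and its increments are both linear and antilinear in $\varpi$. Hence $E$ is constant and $\partial\in\ker H$. The kernel of $H$ is tangent to an abelian subvariety, so $H=0$ by Lemma \ref{dense}. Therefore $\psi=(\vartheta e^{Es})^{1/2}$ solves \eqref{nve} and has constant multipliers. By reversibility $\psi(-u)$ is also a solution, and $X=\psi(u)\psi(-u)$ proves the claim.

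The only poles of $X^2$ lie on $\Theta$, and they have order at most four. If the type in Step 1 were $\{\psi_+,\psi_-\}$, then $X^2/U^3$ would be holomorphic on $\mathcal J$ and would vanish on $\Theta$. This is impossible. For the other three types, $X$ is a combination of $\psi_+^2$ and $\psi_-^2$ near $\mathcal U$. Thus the divisor of $X^2$ is even. So $X$ is a meromorphic function on $\C^2$ with multipliers $\pm1$, and it is holomorphic off $\Theta$.

\emph{Step 3: $X$ is an affine function of $U$.} The coefficient $X_{[0]}$ is holomorphic on $\Gamma\setminus\{\infty\}$, and is defined up to sign. We show that its pole at $\infty$ has order at most two.

Near $u=0$, parametrize $\Theta$ by $w=\xi^3$, $s=s(\xi)$, where $ds/d\xi\ne0$. Since $X_{[1]}=0$, for every holomorphic $\phi$ and all small $w\ne0$ we have
\[
\frac1{2\pi \sqrt{-1}}\oint\phi(s)X(w,s)\,ds=\sum_{\xi^3=w}\frac{d\phi}{ds}(s(\xi))\,X_{[0]}(\xi),
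\]
where the integral is taken over a fixed small circle. The left-hand side is bounded as $w\to0$. If $X_{[0]}$ had a pole of order $j\ge3$, the choice $d\phi/ds=\xi^{j-3}$ would make the right-hand side unbounded.

Hence $X_{[0]}^2$ is a polynomial in $z$ of degree at most two, whose zeros on $\Gamma$ have even order. Up to a constant factor, $X_{[0]}$ is therefore one of
\[
p_1+p_2z,\qquad \sqrt{(z-e)(z-e')},\qquad \sqrt{z-e},
\]
where $e\ne e'$ are roots of $R$. These are the leading coefficients of
\[
p_1(\lambda_1+\lambda_2)+p_2\lambda_1\lambda_2,\qquad \sqrt{\Pi_e\Pi_{e'}},\qquad -\partial\sqrt{\Pi_e}.
\]
Each of these functions is meromorphic on $\C^2$ with multipliers $\pm1$, is holomorphic off $\Theta$, and has no term in $\tau^{-1}$. The preimage of $\Theta$ in $\C^2$ is connected. So the difference between $X$ and the corresponding function is entire and bounded, hence constant.

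In the second and third cases, \eqref{laurent} gives, respectively,
\[
\frac{X_{[3]}}{X_{[0]}}=-\frac v3\Big(\frac1{z-e}+\frac1{z-e'}\Big),\qquad \frac{X_{[3]}}{X_{[0]}}=\frac{2v}{3(z-e)} .
\]
Neither is equal to $U_{[3]}/U_{[0]}=-\frac23vu_2/(u_1+u_2z)$, so both cases contradict \eqref{cond}. In the first case \eqref{cond} gives $p_1u_2=p_2u_1$. Thus $X=q_0+q_1U$, with constants $(q_0,q_1)\ne0$.

\emph{Step 4: the contradiction.} At a zero of $U$, equation \eqref{nve} gives $U'\psi_+'=-2\Lambda\psi_+$. Hence $U'X'+4\Lambda X=0$ on $\mathcal U$, that is, $q_1U'^2+4q_0\Lambda=0$. So $q_0\ne0$. Since $\Lambda=(CBx,x)-W+1$ on $\mathcal U$, there is a constant $\kappa$ such that
\begin{equation}\label{identity}
W+\kappa U'^2=(CBx,x)+1\qquad\text{on }\mathcal U .
\end{equation}

The curve $\mathcal U$ is invariant under $v_1\mapsto-v_1$, and $\lambda_1'\lambda_2'\ne0$ at its generic points. So the coefficient of $\lambda_1'\lambda_2'$ on the left of \eqref{identity} vanishes. By \eqref{sep}, this coefficient is $u_2/2$ in $W$, and $2(u_1^2-u_0u_2)$ in $U'^2$. Thus $u_2+4\kappa(u_1^2-u_0u_2)=0$. As $(u_1,u_2)\ne0$, this relation determines $\kappa$, which is therefore independent of $c$. So \eqref{identity} holds on the whole hypersurface $\{U=0\}\subset\mathcal X$.

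It follows that, at a generic point $x$ with $U=0$, the quadratic form $W+\kappa U'^2$ on $T_xS$ is a multiple of $(x',x')$. Evaluate its polarization on the orthogonal vectors $Cx$ and $x\times Cx$. We get $\det(x,Cx,C^2x)=0$, so $C$ has a double eigenvalue.

After a permutation of the indices, $C=\diag(\alpha,\alpha,\alpha+\beta)$ with $\beta\ne0$. On the hypersurface we then have $\beta x_3^2=-\alpha$, and
\[
W=\alpha(Bx,x)+\beta x_3'^2,\qquad U'^2=-4\alpha\beta x_3'^2,\qquad (CBx,x)=\alpha(Bx,x)-\alpha b_3 .
\]
So \eqref{identity} becomes $\beta(1-4\kappa\alpha)x_3'^2=1-\alpha b_3$. Since $x_3'^2$ is not constant on the fibres, $\alpha=a_3$. This means that $I_{1k}=a_1a_3=I_{13}$, contrary to \eqref{distinct}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\zeta=(x,x')\in\mathcal X^\circ$, consider the product of copies of $SL_2$, one for each block that contains normal coordinates. Let $\mathcal G_\zeta$ be its algebraic subgroup fixing the polynomials $P(\zeta;\cdot)$ for all $P\in\mathbb V_x$.

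The Lie algebra $\mathfrak g_\zeta$ is, locally, the kernel of a matrix holomorphic in $\zeta$. It depends only on the whole stalk $\mathbb V_x$, so it is single-valued. It is invariant under the sign changes and is transported by the flow. Hence, off a proper analytic subset, the $\mathfrak g_\zeta$ are the fibres of a differential submodule $\mathfrak g\subset\bigoplus_p\mathfrak s_p$.

By Lemma \ref{meridian}, the tuple $(\mathsf M_p(\zeta))_p$ belongs to $\mathcal G_\zeta$ for $\zeta\in\mathcal O$. By Lemma \ref{loops}(i), the projection of $\mathfrak g$ to $\mathfrak s_k$ is nonzero. By Lemma \ref{irreducible}, it is onto.

Suppose that $\mathfrak g\cap\mathfrak s_k=0$. Then $\mathfrak g$ embeds in $\bigoplus_{p\ne k}\mathfrak s_p$. So $\mathfrak s_k$ is a composition factor of some $\mathfrak s_p$ with $p\ne k$, and $\mathfrak s_k\cong\mathfrak s_p$ by dimension. The two modules then have conjugate monodromies along closed loops on generic trajectories. If $C_p$ is not proportional to $C_k$, a small loop around a generic zero of $U_k$ acts trivially on $\mathfrak s_p$, but not on $\mathfrak s_k$. If $C_p$ is proportional to $C_k$, we contradict Lemma \ref{loops}(ii), since $\tr\mathrm{Ad}\,\mathsf M=(\tr\mathsf M)^2-1$.

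Therefore $\mathfrak s_k\subset\mathfrak g$. So $P$ is invariant on the level $h=1$, and everywhere by homogeneity.
\end{proof}

\section{Classification of integrable cases}

\subsection{The converse theorem}
Let $\mathcal A_d$ be the space of analytic first integrals of \eqref{main} that are homogeneous polynomials of degree $d$ in the velocities. If a first integral is analytic near some point of the zero section, then each term of its expansion in the velocities is an integral. By Lemma \ref{killing}, each term extends to the simply connected sphere, and so belongs to some $\mathcal A_d$.

\begin{thm}\label{converse}
Let $\mathbf I$ be a block operator that satisfies \eqref{distinct} but not \eqref{product}. Then every first integral of \eqref{main} that is analytic near a point of the zero section is functionally dependent on $h$, $F$ and the $\Phi_p$. In particular, the number of independent analytic first integrals on $TS^{n-1}$ is exactly $N_0+2$, which is $r-3\geq 1$ fewer than complete integrability requires.
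\end{thm}

Call a set of four blocks \emph{bad} if \eqref{product} fails for these blocks. This means that the three products $I_{pq}I_{p'q'}$, over the splittings of the set into two pairs, are not all equal. If no set is bad, then \eqref{product} holds. So we may assume that $\{1,2,3,4\}$ is bad.

Every block $p>4$ forms a bad set with three of the blocks $1,2,3,4$. Otherwise $I_{ij}/(I_{ip}I_{jp})$ would be the same for all $1\le i<j\le4$, and $\{1,2,3,4\}$ would not be bad.

\begin{lem}\label{lowest}
Assume \eqref{distinct}, and let the block $p$ belong to a bad set. Expand $f\in\mathcal A_d$ in powers of $(\bg_p,\dot\bg_p)$ along the invariant subsphere $\bg_p=0$. Then the lowest nonzero term depends on these variables only through $\bg_p\wedge\dot\bg_p$.
\end{lem}

\begin{proof}
The lowest term is an integral of the linearization along the subsphere. This linear flow acts on $(\bg_p,\dot\bg_p)$ by matrices from $GL_2$. So it commutes with the projection onto the sum of the nontrivial $SL_2$-isotypic components of the polynomials in $(\bg_p,\dot\bg_p)$. Hence the projection $\tilde f$ of the lowest term is again an integral.

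Suppose that $\tilde f\ne0$. Expand it along the two-sphere defined by the other three blocks of the bad set, and take the lowest term. This is a nonzero polynomial integral of \eqref{neu}, \eqref{nve}. Its $SL_2$-invariant component is zero, because the passage from $(\gamma_j,\dot\gamma_j)$ to $(\psi_j,\psi_j')$ is also given by a matrix from $GL_2$. This contradicts Proposition \ref{key}.

So the lowest term is $SL_2$-invariant. By the first fundamental theorem of invariant theory, it is a polynomial in the entries of $\bg_p\wedge\dot\bg_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We proceed in three steps.

\emph{Step 1: one-dimensional blocks.} Let all $n_p=1$. Then $\bg_p\wedge\dot\bg_p=0$. By Lemma \ref{lowest}, the restriction of $\mathcal A_d$ to the subsphere $\gamma_p=0$ is injective. Apply this successively for $p=r,r-1,\dots,4$, and then use Lemma \ref{dense}(ii). We get
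\begin{equation}\label{bound}
\dim\mathcal A_d\le d+1 .
\end{equation}

\emph{Step 2: $G$-invariant integrals.} Let the $n_p$ be arbitrary. In the region where all $\bg_p\ne0$, put $\xi_p=|\bg_p|$, and put $m_p=|\Phi_p|^2$ for the $l$ blocks with $n_p\ge2$. An element of $\mathcal A_d^G$ is a polynomial in $\dot\xi$ and $m_p$, with coefficients analytic in $\xi$. The accelerations $\ddot\xi$ have the same form. When all $m_p=0$, they give the system with one-dimensional blocks on $S^{r-1}$.

Order the monomials $\prod m_p^{j_p}$ lexicographically. The coefficient of the lowest monomial of an integral is a local integral of the system on $S^{r-1}$, of degree $d-2\sum j_p$. By Lemma \ref{killing} and \eqref{bound}, we obtain $\dim\mathcal A_d^G=O(d^{\,l+1})$. Therefore any $l+3$ homogeneous invariant integrals are algebraically dependent.

On the other hand, the $l+2$ integrals $h,F,m_p$ are independent. Indeed, $h$ and $F$ are independent on $S^{r-1}$ by Theorem \ref{quartic}, since \eqref{product} fails. Hence every homogeneous invariant integral is functionally dependent on $h,F,m_p$. By equivariance, $h,F,\Phi_p$ provide exactly $N_0+2$ independent functions.

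\emph{Step 3: arbitrary integrals.} Let $n_p\ge2$, and let $\mathcal Z_p$ be the vector field which rotates $\bg_p$ and $\dot\bg_p$ by the matrix $\omega_p=\bg_p\wedge\dot\bg_p$. Its orbits are closed, and it preserves $\omega_p$. We claim that $\mathcal Z_pf=0$ for $f\in\mathcal A_d$.

With $\nu=1$, the field $U_p^{-1/2}\mathcal Z_p$ is a combination of infinitesimal symmetries whose coefficients are the entries of $\Phi_p$. So $U_p^{-1/2}\mathcal Z_pf\in\mathcal A_{d+1}$. Suppose that this integral is nonzero. Up to a factor independent of $(\bg_p,\dot\bg_p)$, its lowest term along $\bg_p=0$ is $\mathcal Z_pf_j$, where $f_j$ is a term in the expansion of $f$. By Lemma \ref{lowest}, $\mathcal Z_pf_j$ is constant on the orbits of $\mathcal Z_p$. Being a derivative along closed orbits, it vanishes. This contradiction proves the claim.

Now consider the $G$-equivariant map
\[
\Psi=(\mathrm{ev},\Phi_1,\dots,\Phi_r)\colon TS^{n-1}\longrightarrow\mathcal A_d^*\oplus\bigoplus_p so(n_p),
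\]
where $\mathrm{ev}$ is the evaluation of integrals at a point. Let $L$ be a small connected piece of the level of $h,F,\Phi_p$ through a generic point $\zeta$. Invariant polynomials on the target pull back to sums of homogeneous invariant integrals. By Step 2, they are constant on $L$. Since $G$ is compact, they separate its orbits. Thus $\Psi(L)$ lies in the orbit of $\Psi(\zeta)$ under the stabilizer of $(\Phi_1(\zeta),\dots,\Phi_r(\zeta))$.

The Lie algebra of this stabilizer is spanned by the $\Phi_p(\zeta)$ and by rotations that fix $\zeta$. By the claim, it annihilates $\Psi(\zeta)$. So the orbit is finite, and $\Psi$ is constant on $L$. Hence every element of $\mathcal A_d$ depends on $h,F,\Phi_p$. By the expansion in the velocities, so does every analytic integral.
\end{proof}

\subsection{Physical and generic inertia operators}

\begin{thm}\label{physical}
Let $\rho=2\sigma$, and let the ball have the physical inertia operator \eqref{phys}, where $J$ has $r$ distinct eigenvalues of arbitrary multiplicities. The reduced system is completely integrable if and only if $r\le3$. For $r\ge4$, every analytic first integral is functionally dependent on the energy, the quartic integral $F$, and the Noether integrals.
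\end{thm}

\begin{proof}
For $r\le3$ we apply Theorem \ref{integrable}, the case $r=1$ being trivial. The numbers $I_{pq}=J_p+J_q+m\rho^2$ always satisfy \eqref{distinct}. For $r\ge4$,
\[
I_{12}I_{34}-I_{13}I_{24}=(J_1-J_4)(J_3-J_2)\ne0 .
\]
So \eqref{product} fails, and Theorem \ref{converse} applies.
\end{proof}

\begin{thm}\label{generic}
Let $\rho=2\sigma$ and $n\ge4$.

{\rm(i)} For a diagonal operator with pairwise distinct eigenvalues, the reduced system has $n-1$ independent analytic first integrals if and only if the operator has the form \eqref{GJ}. Otherwise it has exactly two.

{\rm(ii)} For every positive definite operator outside a countable union of proper analytic subsets, each analytic first integral is functionally dependent on $h$ and $F$.
\end{thm}

\begin{proof}
Statement (i) is the case $n_p=1$ of Theorems \ref{integrable} and \ref{converse}.

For (ii) we use a semicontinuity argument, as in \cite{KM}. By Lemma \ref{killing}, $\mathcal A_d$ is the common kernel of the curvature of an analytic linear connection and of its covariant derivatives at one point. These depend analytically on $\mathbf I$. The bound \eqref{bound} holds for a physical operator with $n$ distinct eigenvalues of $J$. So, for each $d$, it holds outside a proper analytic subset of the cone of positive operators. If it holds for all $d$, then any three homogeneous integrals are algebraically dependent. Finally, $h$ and $F$ are independent outside a proper linear subspace, by Theorem \ref{quartic}.
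\end{proof}

\begin{remark}\label{open}
The classification is complete for physical bodies, but not for all positive operators. We do not decide integrability for diagonal operators for which no choice of blocks satisfies either \eqref{product} or \eqref{distinct}, nor for non-diagonal operators in the exceptional set of Theorem \ref{generic}(ii). It would be interesting to know whether every completely integrable diagonal operator belongs to the class of Theorem \ref{integrable}.
\end{remark}

\end{document}
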